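\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathcal{D}}
\newcommand\V{\mathcal{V}}
\newcommand\Av{\operatorname{Av}}
\newcommand\lec{\leq_{c}}
\newcommand\Lloc{L^1_{\operatorname{loc}}}

\begin{document}

\title[Isomorphic classification of spaces of smooth vectors]{Sequence space representations and isomorphic classification of spaces of smooth vectors on Lie groups and homogeneous spaces}
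\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a solid invariant function space on a Lie group or on a connected homogeneous space. We show that its space of smooth vectors is isomorphic to $s\widehat\otimes E_d$, where $E_d$ is the discretization of $E$. On Lie groups we obtain a similar representation for Gevrey vectors of Beurling type. For smooth vectors forming a nuclear Fr\'echet space the representation is unique. More generally, we prove the quasi-equivalence conjecture and Bessaga's conjecture for every nuclear Fr\'echet space $F$ with $F\cong s\widehat\otimes F$. We then give a complete isomorphic classification of the weighted spaces $\D_{L^p_\V}$, nuclear or not, and answer a question of Debrouwere, Huttener, and Vindas on quasinormability and the property $(\Omega)$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the isomorphic classification of spaces of smooth vectors of function spaces on Lie groups and homogeneous spaces. We shall show that these spaces admit sequence space representations and that the representation is essentially unique in the nuclear case. We shall also decide exactly when two weighted spaces of this kind are isomorphic.

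Sequence space representations of the classical test function spaces on $\R^n$ are due to Valdivia \cite{Valdivia} and Vogt \cite{Vogt83}. A typical one is $\D_{L^p}(\R^n)\cong s\widehat\otimes\ell_p$. Debrouwere and Neyt \cite{DN1,DN2,DN3} have treated large classes of spaces on $\R^n$ by time-frequency methods. For arbitrary Lie groups, Debrouwere, Huttener, and Vindas \cite{DHV} proved that quasinormability and the property $(\Omega)$ pass from a representation space to its smooth and ultradifferentiable vectors. One of their motivations was the role of $(\Omega)$ in deriving sequence space representations from the structure theory of Fr\'echet spaces. That route leads to power series spaces (see \cite{DK,MV}), and so it misses the many weighted spaces for which $(\Omega)$ fails.

A representation does not by itself classify, since an isomorphism between sequence spaces need not respect the coordinates. Two basic sequences $(e_i)$ and $(f_j)$ are called \emph{quasi-equivalent} if there are a bijection $\sigma$ and scalars $t_i\neq0$ such that $t_ie_i\mapsto f_{\sigma(i)}$ extends to an isomorphism of their closed linear spans. The question whether all bases of a nuclear Fr\'echet space are quasi-equivalent originates in the work of Dragilev \cite{Dragilev} and Mityagin. Bessaga \cite{Bessaga} conjectured further that every basis of a complemented subspace is quasi-equivalent to a subsequence of a given basis of the whole space. Quasi-equivalence is known for spaces with a regular basis \cite{CR,Kondakov} and for several classes of spaces built from power series spaces; see the survey \cite{Zahariuta}.

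Let us describe our results. Let $G$ be a Lie group and let $M=H\backslash G$ have positive dimension, where either $M=G$ or $M$ is connected. For a solid invariant function space $E$ on $M$, let $\D_E(M)$ consist of the smooth functions all of whose derivatives with respect to $U(\mathfrak g)$ lie in $E$. This is the space of smooth vectors of the right-regular representation on $E$. Its Beurling ultradifferentiable analogue is denoted by $\D^{(\omega)}_E(M)$. The sequence space $E_d$ consists of the elements of $E$ that are step functions over a fixed net $\Gamma\subseteq M$. We write $s(F)$ and $\Lambda_\infty(\alpha;F)$ for the $F$-valued versions of $s$ and $\Lambda_\infty(\alpha)$; in particular $s(F)=s\widehat\otimes F$ if $F$ is complete. Precise definitions are given in Sections \ref{sect-seq} and \ref{sect-spaces}.

\begin{theorem}\label{thm-rep}
Let $E$ be a solid invariant function space on $M$.
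\begin{enumerate}[(i)]
\item $\D_E(M)\cong s(E_d)$.
\item Let $M=G$, $n=\dim G$, and let $\omega$ be a weight function. Each of the spaces $\D^{(\omega)}_E(G)$ and $\Lambda_\infty(\omega(j^{1/n});E_d)$ is isomorphic to a complemented subspace of the other. They are isomorphic if $\omega(t)=O(t^a)$ for some $a<1$, in particular for all Gevrey weights.
\end{enumerate}
\end{theorem}

No bounded geometry is assumed in (i), in contrast with the localization theory of \cite[Chapter 7]{Triebel}. Thus locally homogeneous spaces with cusps are included. Our second result gives uniqueness. It requires no regularity of the basis and no condition of type $(\operatorname{DN})$ or $(\Omega)$.

\begin{theorem}\label{thm-qe}
Let $F$ be a nuclear Fr\'echet space such that $F\cong s(F)$.
\begin{enumerate}[(i)]
\item Any two bases of $F$ are quasi-equivalent.
\item If $(f_j)$ is a basis of $F$, every basis of a complemented subspace of $F$ is quasi-equivalent to a subsequence of $(f_j)$.
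\end{enumerate}
In particular, whenever $\D_E(M)$ is a nuclear Fr\'echet space, it has a basis, and this basis is unique up to quasi-equivalence.
\end{theorem}

The auxiliary results behind these theorems are collected in Section \ref{sect-aux}, and the theorems are proved in Section \ref{sect-main}. In Section \ref{sect-weighted} we turn to weighted spaces, and we close this introduction with the main result obtained there.

A \emph{weight function system} on $M$ is a pointwise non-decreasing sequence $\V=(v_k)_{k\in\N}$ of strictly positive continuous functions such that
\begin{equation}\label{wfs}
\forall K\subseteq G\text{ compact}\ \forall k\ \exists l,C\ \forall x\in M,\,g\in K\colon\quad v_k(xg)\leq Cv_l(x).
\end{equation}
Let $\mu$ be a measure on $M$ with positive continuous density such that $\mu(Bg)\leq C_K\mu(B)$ for all Borel sets $B$ and all $g$ in any given compact set $K$. An invariant measure is an example. For $p\in[1,\infty]$ put
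\[
\D_{L^p_\V}(M)=\{f\in C^\infty(M)\mid v_kDf\in L^p(M,\mu)\text{ for all }D\in U(\mathfrak g),\ k\in\N\}.
\]
Let $\V'$ be a weight function system on a second such space $M'$, possibly for another group, with net $\Gamma'$. We write $\V\lhd\V'$ if there are an injective map $x\mapsto(m_x,y_x)$ from $\Gamma$ into $\Z_+\times\Gamma'$ and numbers $t_x>0$ such that
\[
\forall k\ \exists l,C\ \forall x\in\Gamma\colon\quad t_xv_k(x)\leq Cm_x^lv'_l(y_x)\quad\text{and}\quad m_x^kv'_k(y_x)\leq Ct_xv_l(x).
\]

\begin{theorem}\label{thm-class}
Let $p,q\in[1,\infty]$.
\begin{enumerate}[(a)]
\item $\D_{L^p_\V}(M)$ is isomorphic to a complemented subspace of $\D_{L^p_{\V'}}(M')$ if and only if $\V\lhd\V'$.
\item $\D_{L^p_\V}(M)\cong\D_{L^q_{\V'}}(M')$ if and only if the following two conditions hold:
\begin{enumerate}[(i)]
\item $\V\lhd\V'$ and $\V'\lhd\V$.
\item $p=q$, or for every $k$ there is $l$ with $\sum_{x\in\Gamma}v_k(x)/v_l(x)<\infty$.
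\end{enumerate}
\end{enumerate}
\end{theorem}

To our knowledge, this classification is new even for $M=M'=\R$. In Theorem \ref{thm-omega} we also remove the extra hypothesis from the characterizations of quasinormability and $(\Omega)$ in \cite{DHV}, which settles the question raised in \cite[Remark 8.5]{DHV}.

\section{K\"othe spaces and vector-valued power series spaces}\label{sect-seq}

We write $\N=\{0,1,\dots\}$ and $\Z_+=\{1,2,\dots\}$, and abbreviate locally convex Hausdorff space to lcHs. The notation $F\lec F'$ means that there are continuous linear maps $T\colon F\to F'$ and $S\colon F'\to F$ with $ST=\operatorname{id}$. Equivalently, $F$ is isomorphic to a complemented subspace of $F'$.

Let $\alpha=(\alpha_j)_{j\in J}$ be a countable family of non-negative numbers and let $F$ be a lcHs. The space $\Lambda_\infty(\alpha;F)$ consists of all $z\in F^J$ such that
\[
q_\nu(z)=\sup_{j\in J}q(z_j)e^{\nu\alpha_j}<\infty
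\]
for all $\nu\geq1$ and all continuous seminorms $q$ on $F$, and is topologized by these seminorms. For $\alpha_j=\log j$, $j\in\Z_+$, we obtain $s(F)$. A bijection of index sets that changes $1+\alpha_j$ only by bounded factors induces an isomorphism. If $\Z_+^2$ is enumerated by increasing product, the position of $(m,m')$ lies between $mm'$ and $(mm')^2$. Hence
\begin{equation}\label{ss}
s(s(F))\cong s(F).
\end{equation}

A \emph{K\"othe matrix} on a countable set $I$ is a non-decreasing sequence $A=(a_k)_{k\in\N}$ of non-negative functions on $I$ with $\sup_ka_k(i)>0$ for all $i$. Let $\ell$ be a solid Banach space of sequences on $I$ in which the unit vectors $e_i$ have norm one. Then $\lambda^\ell(A)$ denotes the Fr\'echet space defined by the seminorms $\|c\|_k=\|(c_ia_k(i))_i\|_\ell$. For $\ell=\ell_p$ we write $\lambda^p(A)$. By the Grothendieck--Pietsch criterion, $\lambda^p(A)$ is nuclear if and only if
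\begin{equation}\label{GP}
\forall k\ \exists l\colon\quad\sum_{i\in I}a_k(i)/a_l(i)<\infty\qquad(0/0=0),
\end{equation}
and then it does not depend on $p$. By the Dynin--Mityagin theorem, a nuclear Fr\'echet space with basis $(f_i)$ is isomorphic to $\lambda^1(A)$, $a_k(i)=\|f_i\|_k$, via its coefficient functionals. See \cite[Chapter 28]{MV} for both facts.

Let $B=(b_k)$ be a K\"othe matrix on $J$. We write $A\preceq B$ if there are an injection $\sigma\colon I\to J$ and numbers $t_i>0$ such that
\[
\forall k\ \exists l,C\ \forall i\in I\colon\quad t_ia_k(i)\leq Cb_l(\sigma(i))\quad\text{and}\quad b_k(\sigma(i))\leq Ct_ia_l(i).
\]
We write $A\sim B$ if $\sigma$ can be taken bijective. Clearly $A\preceq B$ implies $\lambda^p(A)\lec\lambda^p(B)$, and $A\sim B$ implies $\lambda^p(A)\cong\lambda^p(B)$. Passing to a subsequence of the $a_k$, or multiplying them by increasing constants, affects neither these relations nor the spaces.

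Finally, $A^s$ denotes the matrix $(m^ka_k(i))_k$ on $\Z_+\times I$. Since $\sum m^{-2}<\infty$, we have $s(\lambda^p(A))=\lambda^p(A^s)$.

\begin{lemma}\label{lem-order}
Let $A$ and $B$ be K\"othe matrices.
\begin{enumerate}[(i)]
\item If $A\preceq B$ and $B\preceq A$, then $A\sim B$.
\item $(B^s)^s\sim B^s$, and $A\preceq B^s$ if and only if $A^s\preceq B^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This observation is due to Mityagin \cite{Mityagin}. The Cantor--Bernstein construction gives a bijection that agrees with one of the two injections on a part of $I$, and with the inverse of the other on the rest.

(ii) The first assertion follows from the enumeration used for \eqref{ss}. The second follows from the first, as $A\preceq A^s$, and $A\preceq B^s$ implies $A^s\preceq(B^s)^s$.
\end{proof}

\section{Spaces of smooth and ultradifferentiable functions on homogeneous spaces}\label{sect-spaces}

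From now on $G$ is a second countable real Lie group of dimension $n\geq1$ with a left Haar measure, $H$ is a closed subgroup, and $M=H\backslash G$. We assume that $H=\{e\}$, or that $M$ is connected and $\dim M\geq1$. Fix a basis $X_1,\dots,X_n$ of $\mathfrak g$. It acts on $G$ and on $M$ by $X_lf(x)=\frac{d}{dt}\big|_{t=0}f(x\exp tX_l)$. For a word $\alpha\in\{1,\dots,n\}^j$ we put $X^\alpha=X_{\alpha_1}\cdots X_{\alpha_j}$ and $|\alpha|=j$. For a function $f$ on $M$ and $x\in M$ we put $f_x(g)=f(xg)$, so that $(X^\alpha f)_x=X^\alpha f_x$.

\subsection{Weight functions}
As in \cite{BMT,DHV}, a \emph{weight function} is a continuous increasing function $\omega\colon[0,\infty)\to[0,\infty)$ that vanishes on $[0,1]$ and satisfies the following conditions: $\omega(2t)=O(\omega(t))$, $\int_1^\infty\omega(t)t^{-2}dt<\infty$, $\log t=o(\omega(t))$, and $\varphi(u)=\omega(e^u)$ is convex. The Gevrey weights are $\omega_a(t)=\max\{0,t^a-1\}$, $0<a<1$. Put
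\[
\varphi^*(t)=\sup_{u\geq0}(tu-\varphi(u)),\qquad w_h(j)=\exp\Big(-\frac1h\varphi^*(hj)\Big),\quad h>0.
\]
In this section and the next we also allow $\omega=\log^+$. Then $w_h$ is the indicator function of $[0,1/h]$, and the definitions below yield the spaces of smooth functions.

For $F\in C^\infty(G)$ and compact $K\subseteq G$, and for $\Z^n$-periodic $F\in C^\infty(\R^n)$, we set respectively
\[
|F|_{K,h}=\sup_\alpha\sup_K|X^\alpha F|\,w_h(|\alpha|),\qquad\|F\|_h=\sup_{\gamma\in\N^n}\sup_{\R^n}|\partial^\gamma F|\,w_h(|\gamma|).
\]
The space $\D^{(\omega)}(G)$ consists of the compactly supported $F$ for which all $|F|_{K,h}$ are finite. It contains non-negative functions with arbitrarily small support, as well as cut-off functions. We use the following standard facts, which are elementary for $\omega=\log^+$; see \cite{BMT} and \cite[(2.1), Proposition 3.2, and the proof of Lemma 6.6]{DHV}.
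\begin{enumerate}[(W1)]
\item For all $h,C_1>0$ and $d\in\N$ there are $k,C>0$ with $C_1^jw_h(j)\leq Cw_k(j+d)$ for all $j$. Consequently, multiplication is continuous for the above systems of seminorms.
\item In a real analytic chart, one obtains an equivalent system of seminorms $(|\cdot|_{K,h})_{h>0}$ on replacing the $X^\alpha$ by partial derivatives.
\item On periodic functions, $(\|\cdot\|_h)_{h>0}$ is equivalent to the system $\sup_{m\in\Z^n}|\widehat F(m)|e^{\nu\omega(|m|)}$, $\nu\geq1$.
\end{enumerate}
Note also that $\sum_{m\in\Z^n}e^{-(n+1)\omega(|m|)}<\infty$.

\subsection{Solid invariant function spaces}
For compact $K\subseteq G$ and $f\in\Lloc(M)$ put $\Av_Kf(x)=\int_Kf(xg)\,dg$. This is a continuous function on $M$. A \emph{solid invariant function space} on $M$ is a non-trivial sequentially complete lcHs $E$, continuously embedded in $\Lloc(M)$, with the following properties.
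\begin{enumerate}[(S1)]
\item If $f\in E$ and $f'$ is measurable with $|f'|\leq|f|$ almost everywhere, then $f'\in E$. The topology of $E$ is generated by seminorms $q$ such that $q(f')\leq q(f)$ in this situation.
\item Each $\Av_K$ maps $E$ continuously into itself.
\end{enumerate}
Only seminorms as in (S1) will be used. The space $E$ contains all bounded measurable functions with compact support. Indeed, if $f\neq0$, then $\Av_K|f|$ is strictly positive on any given compact set once $K$ is large enough.

We define $\D^{(\omega)}_E(M)$ as the space of all $f\in C^\infty(M)$ such that all $X^\alpha f$ belong to $E$ and all seminorms
\[
\sup_\alpha q(X^\alpha f)\,w_h(|\alpha|),\qquad h>0,
\]
are finite. For $\omega=\log^+$ this is $\D_E(M)$.

Let $U_\rho$ be the closed ball of radius $\rho$ about $e$ for a left-invariant Riemannian metric on $G$. It is compact and symmetric, and $U_\rho U_{\rho'}\subseteq U_{\rho+\rho'}$. Fix a real analytic chart $\Phi\colon(-1,1)^n\to G$ with $\Phi(0)=e$. Choose $r>0$ so small that $U=U_r$ satisfies
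\begin{equation}\label{small}
U^{14}\subseteq\Phi\big((-\tfrac12,\tfrac12)^n\big)\qquad\text{and}\qquad xU\neq M\text{ for all }x\in M.
\end{equation}
The second condition holds as soon as two fixed distinct points of $M$ are not related by an element of $U^2$.

A \emph{net} is a maximal family $\Gamma=(x_i)_{i\in I}$ in $M$ for which the sets $x_iU$ are pairwise disjoint (cf.\ \cite{Bernstein}). We fix one. The set $I$ is countable, and the sets $x_iU^2$ cover $M$. Following Feichtinger and Gr\"ochenig \cite{FG}, we put
\[
E_d=\Big\{c\in\C^I\ \Big|\ \sum_ic_i1_{x_iU}\in E\Big\}.
\]
We regard $E_d$ as a closed subspace of $E$. It is solid and sequentially complete, it contains the unit vectors, and its coordinate functionals are continuous.

\begin{lemma}\label{lem-net}
Let $K\subseteq G$ be compact.
\begin{enumerate}[(i)]
\item The family $(x_iK)_{i\in I}$ is locally finite and has bounded overlap.
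\item For every seminorm $q$ on $E$ there is a seminorm $q'$ such that, for $c\in E_d$, the function $\sum_i|c_i|1_{x_iK}$ lies in $E$ and $q(\sum_i|c_i|1_{x_iK})\leq q'(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Cover $K^{-1}$ by finitely many sets $g_lU$. If $x\in x_iK$, then $xg_l\in x_iU$ for some $l$, and each $l$ accounts for at most one $i$. Local finiteness follows on replacing $K$ by $KU$.

(ii) If $x=x_ig$ with $g\in K$, then $xg^{-1}U=x_iU$. Hence
\[
\sum_i|c_i|1_{x_iK}\leq|U|^{-1}\Av_{K^{-1}U}\Big(\sum_i|c_i|1_{x_iU}\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-local}
Let $K\supseteq U^2$ be compact. A function $f\in C^\infty(M)$ belongs to $\D_E^{(\omega)}(M)$ if and only if $(|f_{x_i}|_{K,h})_i\in E_d$ for all $h>0$. The seminorms $q((|f_{x_i}|_{K,h})_i)$ generate the topology of $\D_E^{(\omega)}(M)$.
\end{lemma}
\begin{proof}
One direction follows from Lemma \ref{lem-net}(ii) and the inequality
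\[
|X^\alpha f|\,w_h(|\alpha|)\leq\sum_i|f_{x_i}|_{K,h}1_{x_iU^2}.
\]
For the other, let $L$ be a compact neighborhood of $UK$. Sobolev's inequality gives $\sup_{UK}|F|\leq C\sum_{|\beta|\leq n+1}\int_L|X^\beta F|$ for all $F\in C^\infty(G)$. Apply it to $F=X^\alpha f_x$ and note that $x_iK\subseteq xUK$ for $x\in x_iU$. We obtain
\[
\sum_i|f_{x_i}|_{K,h}1_{x_iU}\leq C\sum_\alpha\sum_{|\beta|\leq n+1}w_h(|\alpha|)\Av_L|X^\beta X^\alpha f|.
\]
There are $n^j$ words of length $j$. By (W1) and (S2), the series on the right converges absolutely in $E$ for $f\in\D^{(\omega)}_E(M)$, with bounds by continuous seminorms of $f$. Its sum in $E$ is its pointwise sum, because $E$ embeds continuously in $\Lloc(M)$. Now use (S1).
\end{proof}

\begin{remark}
Suppose that right translations act locally equicontinuously on $E$. Then $\D_E(M)$ is the space of smooth vectors of this representation. Indeed, all distributional derivatives of a smooth vector lie in $E\subseteq\Lloc(M)$, so it is a smooth function. Conversely, for $f\in\D_E(M)$, Lemmas \ref{lem-net} and \ref{lem-local} provide majorants in $E$ for the Taylor remainders of $g\mapsto f(\cdot\,g)$. For $M=G$, this identification and its ultradifferentiable version are proved in \cite[Theorem 7.15]{DHV}.
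\end{remark}

Let $Z_n$ be the space of all families $(F_i)_{i\in I}$ of $\Z^n$-periodic smooth functions such that $(\|F_i\|_h)_i\in E_d$ for all $h>0$, with the seminorms $q((\|F_i\|_h)_i)$.

\begin{lemma}\label{lem-fourier}
The map $(F_i)\mapsto(z_m)_{m\in\Z^n}$, $z_m=(\widehat F_i(m))_i$, is an isomorphism of $Z_n$ onto $\Lambda_\infty((\omega(|m|))_{m\in\Z^n};E_d)$. Hence $Z_n\cong\Lambda_\infty(\omega(j^{1/n});E_d)$. For $\omega=\log^+$ we have $Z_n\cong s(E_d)$, whatever the value of $n$.
\end{lemma}
\begin{proof}
Continuity follows from (W3) and solidity. Conversely, (W3) gives $(\|F_i\|_h)_i\leq C\sum_me^{\nu\omega(|m|)}|z_m|$ for a suitable $\nu$, and this series converges absolutely in $E_d$. For the remaining assertions, enumerate $\Z^n$ by increasing $|m|$.
\end{proof}

\section{Some auxiliary results}\label{sect-aux}

\subsection{Two complemented embeddings}
We first pull functions on $M$ back to $G$ and push them forward again. The estimates have to be uniform even where $M$ collapses.

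\begin{proposition}\label{prop-upper}
$\D_E^{(\omega)}(M)\lec Z_n$.
\end{proposition}
\begin{proof}
Let $H_i$ be the stabilizer of $x_i$, equipped with the right Haar measure for which $H_i\cap U$ has measure one. For a bounded Borel function $F$ on $G$ with compact support, define $\Sigma_iF$ on $M$ by
\[
\Sigma_iF(x_ig)=\int_{H_i}F(ug)\,du.
\]
The operator $\Sigma_i$ commutes with right translations, and hence with the $X^\alpha$ on test functions. Moreover, $\Sigma_i(Ff_{x_i})=f\,\Sigma_iF$. We claim that, for compact $K\subseteq G$,
\begin{equation}\label{doubling}
\Sigma_i1_K\leq C_K1_{x_iK}\qquad\text{and}\qquad\Sigma_i1_{U^3}\geq1_{x_iU^2},
\end{equation}
with $C_K$ independent of $i$. The second inequality holds since $(H_i\cap U)g\subseteq U^3$ for $g\in U^2$. For the first, note that $\Sigma_i1_K$ vanishes off $x_iK$ and is bounded by the measure of $H_i\cap KK^{-1}$. Cover $KK^{-1}$ by $C_K$ right translates of $U_{r/2}$. The intersection of $H_i$ with any one of them lies in a right $H_i$-translate of $H_i\cap U$, so it has measure at most one. This proves \eqref{doubling}.

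Take a partition of $M$ into Borel sets $M_i\subseteq x_iU^2$. Put
\[
\phi_i=1_{U^3}\cdot\big(1_{M_i}/\Sigma_i1_{U^3}\big)_{x_i},
\]
where the quotient is zero off $M_i$. Then $0\leq\phi_i\leq1_{U^3}$ and $\Sigma_i\phi_i=1_{M_i}$. Choose $\psi\in\D^{(\omega)}(G)$ with support in $U$ and $\int_G\psi(y^{-1})dy=1$, and set
\[
\beta_i(g)=\int_G\phi_i(gy)\psi(y^{-1})\,dy=\int_G\phi_i(y)\psi(y^{-1}g)\,dy.
\]
The $\beta_i$ are supported in $U^4$. By the second expression, $\sup_i|\beta_i|_{U^4,h}<\infty$ for all $h$. By the first, $\Sigma_i\beta_i(x)=\int_G1_{M_i}(xy)\psi(y^{-1})dy$, and therefore $\sum_i\Sigma_i\beta_i=1$.

Choose $\chi\in\D^{(\omega)}(G)$ with support in $U^5$ and $\chi=1$ on $U^4$. For $f\in\D^{(\omega)}_E(M)$, let $(Tf)_i$ be the periodic extension of $(\beta_if_{x_i})\circ\Phi$. For $(F_i)\in Z_n$, put
\[
R(F_i)=\sum_i\Sigma_i\big(\chi\cdot F_i\circ\Phi^{-1}\big).
\]
The map $T\colon\D^{(\omega)}_E(M)\to Z_n$ is continuous by Lemma \ref{lem-local}, (W1), and (W2). By \eqref{doubling}, for each $h$ there are $k,C$ such that
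\[
|X^\alpha R(F_i)|\,w_h(|\alpha|)\leq C\sum_i\|F_i\|_k1_{x_iU^5}\qquad\text{for all }\alpha.
\]
So $R\colon Z_n\to\D^{(\omega)}_E(M)$ is continuous by Lemma \ref{lem-net}. Finally, $RTf=\sum_i\Sigma_i(\beta_if_{x_i})=f$.
\end{proof}

\begin{proposition}\label{prop-lower}
\leavevmode
\begin{enumerate}[(i)]
\item If $M=G$, then $Z_n\lec\D^{(\omega)}_E(G)$.
\item If $M$ is connected, then $s(E_d)\lec\D_E(M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Choose $\delta>0$ such that $\Psi(t)=\Phi(\delta t)$ maps $[-2,2]^n$ into $U$. Take $\eta\in\D^{(\omega)}((-1,1)^n)$ with $\sum_{m\in\Z^n}\eta(\cdot+m)=1$, and $\tilde\eta\in\D^{(\omega)}((-2,2)^n)$ equal to $1$ on $[-1,1]^n$. To $(F_i)\in Z_n$ we assign the function $f$ given by $f(x_i\Psi(t))=\tilde\eta(t)F_i(t)$ for $t\in[-2,2]^n$, and by zero elsewhere. This makes sense because the $x_iU$ are disjoint. A left inverse is
\[
f\mapsto\Big(\sum_{m\in\Z^n}(\eta\cdot f_{x_i}\circ\Psi)(\cdot+m)\Big)_i.
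\]
Both maps are continuous by (W1), (W2), and Lemma \ref{lem-local}.

(ii) Here $\omega=\log^+$, and we embed $Z_1\cong s(E_d)$. For this we find, uniformly in $i$, one direction in which $x_iU$ does not collapse. For $\varepsilon>0$ let $\psi_\varepsilon\geq0$ be a test function supported in $U_\varepsilon$ with $\int_G\psi_\varepsilon(g^{-1})dg=1$. The function
\[
\zeta_{i,\varepsilon}(x)=\int_G1_{x_iU_{2\varepsilon}}(xg)\psi_\varepsilon(g^{-1})\,dg
\]
equals $1$ on $x_iU_\varepsilon$ and vanishes off $x_iU_{3\varepsilon}$. Each of its derivatives $X^\alpha\zeta_{i,\varepsilon}$ is bounded uniformly in $i$. Put $\tau_i=\zeta_{i,r/40}$.

We have $x_iU_{r/10}\neq x_iU_{3r/40}$. Otherwise $x_iU_{3r/40}$ would be open and compact, hence equal to $M$, contrary to \eqref{small}. Thus $\tau_i(x_ig)=0$ for some $g\in U_{r/10}$, while $\tau_i(x_i)=1$. The mean value theorem along a minimizing geodesic from $e$ to $g$ gives $y_i\in x_iU_{r/10}$ and a unit vector $Y_i\in\mathfrak g$ with $Y_i\tau_i(y_i)\geq10/r$.

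The derivatives of $u_i(t)=\tau_i(y_i\exp tY_i)-\tau_i(y_i)$ are bounded uniformly in $i$. So there is $t_0\in(0,r/10)$, independent of $i$, such that $u_i'\geq5/r$ on $[-t_0,t_0]$. With $\delta=5t_0/r$, put
\[
\theta_i=\frac{\tau_i-\tau_i(y_i)}{\delta},\qquad\gamma_i(t)=y_i\exp\big(u_i^{-1}(\delta t)Y_i\big),\quad t\in[-1,1],
\]
where $u_i^{-1}$ is the inverse of the restriction of $u_i$ to $[-t_0,t_0]$. Then $\gamma_i(t)\in x_iU_{r/3}$ and $\theta_i(\gamma_i(t))=t$. The derivatives of $\theta_i$ and of $t\mapsto u_i^{-1}(\delta t)$ are bounded uniformly in $i$. Let $\eta\in\D((-1,1))$ satisfy $\sum_{m\in\Z}\eta(\cdot+m)=1$. By the chain rule and Lemma \ref{lem-local}, the maps
\[
(F_i)\mapsto\sum_i\zeta_{i,r/3}\cdot F_i\circ\theta_i,\qquad f\mapsto\Big(\sum_{m\in\Z}(\eta\cdot f\circ\gamma_i)(\cdot+m)\Big)_i
\]
are continuous from $Z_1$ to $\D_E(M)$ and from $\D_E(M)$ to $Z_1$. The function $\zeta_{i,r/3}$ vanishes off $x_iU$ and equals $1$ on the image of $\gamma_i$. Hence the second map is a left inverse of the first.
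\end{proof}

\subsection{The decomposition method}
We use the method of Pe{\l}czy\'nski \cite{Pelczynski}, which Vogt \cite{Vogt82} adapted to scalar power series spaces. For Gevrey weights the analogue of \eqref{ss} fails. We compensate for this by dilating the copies of the space, which requires a quantitative bound on the projection.

\begin{lemma}\label{lem-decomp}
Let $F$ be a lcHs and let $P$ be a continuous projection on the space $Z=\Lambda_\infty((\omega(|m|))_{m\in\Z^n};F)$. Suppose that $\omega=\log^+$, or that there is $\kappa\geq1$ such that
\begin{equation}\label{tame}
\forall q\ \exists q',C\ \forall\nu\geq1,\,z\in Z\colon\quad q_\nu(Pz)\leq e^{C\nu^\kappa}q'_{C\nu}(z).
\end{equation}
If $Z\lec P(Z)$, then $P(Z)\cong Z$.
\end{lemma}
\begin{proof}
We construct a space $\widetilde Z\cong Z$ of sequences in $Z$ with two properties: $P$ acts continuously on $\widetilde Z$ term by term, and splitting off the first term is an isomorphism $\widetilde Z\to Z\times\widetilde Z$. If $\omega=\log^+$, take $\widetilde Z=s(Z)$ and use \eqref{ss}. Otherwise take
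\[
\widetilde Z=\Lambda_\infty(\tilde\alpha;F),\qquad\tilde\alpha_{k,m}=2^{\kappa k}+2^k\omega(|m|),\quad(k,m)\in\N\times\Z^n.
\]
Its seminorms are $\sup_ke^{\nu2^{\kappa k}}q_{\nu2^k}(z^{(k)})$, where $z^{(k)}\in Z$. By \eqref{tame},
\[
e^{\nu2^{\kappa k}}q_{\nu2^k}(Pz^{(k)})\leq e^{(\nu+C\nu^\kappa)2^{\kappa k}}q'_{C\nu2^k}(z^{(k)}),
\]
which is the first property. The second follows from $\tilde\alpha_{k,m}\leq\tilde\alpha_{k+1,m}\leq2^\kappa\tilde\alpha_{k,m}$.

To see that $\widetilde Z\cong Z$, let $N(t)$ count the $m$ with $1+\omega(|m|)\leq t$, and let $\widetilde N(t)$ count the $(k,m)$ with $\tilde\alpha_{k,m}\leq t$. There is $L\geq2$ with $1+\omega(2u+1)\leq L(1+\omega(u))$ for all $u\geq0$. Using the maps $m\mapsto2m$ and $m\mapsto2m+(1,0,\dots,0)$, we get $2N(t)\leq N(Lt)$. Therefore
\[
N(t)\leq\widetilde N(t)\leq\sum_{k\geq0}N(2^{-k}t)\leq CN(t)\leq N(C't).
\]
So the increasing rearrangements of $\tilde\alpha$ and of $(1+\omega(|m|))_m$ are comparable, and $\widetilde Z\cong Z$.

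In both cases, let $\widetilde P$ be the induced projection on $\widetilde Z$. Splitting off the first term gives $Z\cong Z\times Z$ and $\widetilde P(\widetilde Z)\cong P(Z)\times\widetilde P(\widetilde Z)$. Multiplying the latter by $\ker\widetilde P$, we find $Z\cong P(Z)\times Z$. Finally, $P(Z)\cong Z\times Z'$ for some $Z'$, so that
\[
P(Z)\cong Z\times Z\times Z'\cong Z\times P(Z)\cong Z.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-tame}
Let $M=G$ and let $\omega$ be a weight function with $\omega(t)=O(t^a)$, $0<a<1$. In the proof of Proposition \ref{prop-upper}, one can choose $\psi$ and $\chi$ so that $P=TR$, transported by Lemma \ref{lem-fourier}, satisfies \eqref{tame}.
\end{lemma}
\begin{proof}
Fix $b\in(a,1)$ and choose $\psi,\chi\in\D^{(\omega_b)}(G)\subseteq\D^{(\omega)}(G)$. As $H$ is trivial, $\Sigma_i$ is left translation by $x_i$. Hence $(Pz)_{m,i}=\sum_{m',i'}P_{m,m'}^{i,i'}z_{m',i'}$, where
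\[
P_{m,m'}^{i,i'}=\int_{\Phi^{-1}(U^4)}\beta_i(\Phi(t))\chi(g\Phi(t))\,e^{2\pi\mathrm i(m'\cdot\Theta(t)-m\cdot t)}\,dt,
\]
with $g=x_{i'}^{-1}x_i$ and $\Theta(t)=\Phi^{-1}(g\Phi(t))$. The entry is zero unless $g\in U^9$. For such $g$, the function $\Theta$ is defined near $\Phi^{-1}(U^4)$ by \eqref{small}, and it is jointly analytic in $(g,t)$. In what follows, the constants do not depend on $i,i',m,m'$, or $j$.

By compactness, $\Theta$ extends holomorphically to polydiscs of a fixed radius $\rho_0$ about the points $t\in\Phi^{-1}(U^4)$, with $|\operatorname{Im}\Theta(t+\zeta)|\leq C|\zeta|$. Cauchy's estimate on a disc of radius $\min\{\rho_0,j/|m'|\}$ gives
\[
|\partial_l^je^{2\pi\mathrm im'\cdot\Theta(t)}|\leq(C(|m'|+j))^j,\qquad j\geq1.
\]
By (W2) applied to $\omega_b$, the $j$-th derivatives of $\beta_i(\Phi(t))\chi(g\Phi(t))$ are bounded by $C(Cj^{1/b})^j$. We integrate by parts $j$ times in a direction $l$ with $|m_l|\geq|m|/\sqrt n$ and apply Leibniz's rule. For $m\neq0$ this gives
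\[
|P_{m,m'}^{i,i'}|\leq C\Big(\frac{C_1(|m'|+j^{1/b})}{|m|}\Big)^j.
\]
Put $L=2eC_1$. If $|m|\geq L|m'|$, the choice $j=\lfloor(|m|/L)^b\rfloor$ yields $|P_{m,m'}^{i,i'}|\leq Ce^{-(|m|/L)^b}$. In all cases $|P_{m,m'}^{i,i'}|\leq C$. Consequently, for $\nu\geq1$ and $\kappa=b/(b-a)$,
\[
e^{\nu\omega(|m|)}|P_{m,m'}^{i,i'}|\leq Ce^{\nu\omega(L|m'|)}+C\sup_{u\geq0}e^{\nu\omega(u)-(u/L)^b}\leq e^{C\nu^\kappa}e^{C\nu\omega(|m'|)}.
\]
If $x_{i'}^{-1}x_i\in U^9$, then $x_iU\subseteq x_{i'}U^{10}$. So Lemma \ref{lem-net}(ii) provides, for each $q$, a seminorm $q'$ such that
\[
q_\nu(Pz)\leq e^{C\nu^\kappa}\sum_{m'}e^{C\nu\omega(|m'|)}q'(z_{m'}).
\]
This implies \eqref{tame}.
\end{proof}

\subsection{Two matching theorems for K\"othe matrices}
We now convert complemented embeddings into injections of index sets. It is known that a vector of one basis can be paired with a vector of comparable growth in another. This is the weak equivalence of bases of Dragilev \cite{Dragilev} and of Kondakov and Zahariuta \cite{KZ}. The use of the marriage theorem in this context goes back to Mityagin \cite{Mityagin}. The difficulty is to control how often a vector is used. Our point is that the multiplicities, and the errors, can be absorbed by a factor $s$ placed on either side.

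\begin{proposition}\label{prop-match}
Let $A$ and $B$ be strictly positive K\"othe matrices on $I$ and $J$, and let $\ell,\ell'$ be solid Banach sequence spaces as in Section \ref{sect-seq}. If $\lambda^\ell(A)\lec\lambda^{\ell'}(B)$, then $A\preceq B^s$.
\end{proposition}
\begin{proof}
We may assume $I\subseteq\N$. Let $T\colon\lambda^\ell(A)\to\lambda^{\ell'}(B)$ and $S\colon\lambda^{\ell'}(B)\to\lambda^\ell(A)$ be continuous with $ST=\operatorname{id}$. After passing to subsequences of the weights and multiplying them by constants, we have
\[
\|Tx\|_k\leq\|x\|_k,\qquad\|Sy\|_k\leq\|y\|_{k+1},\qquad k\in\N.
\]
Put $T_{ji}=(Te_i)_j$, $S_{ij}=(Se_j)_i$, $\mu_{ij}=|S_{ij}T_{ji}|$, and
\[
\rho(j)=\inf_k\frac{b_{k+1}(j)}{b_k(j)}\geq1.
\]

\emph{Step 1: $\sum_i\mu_{ij}\leq\rho(j)$ for all $j$.} For finite $I_0\subseteq I$, let $x=\sum_{i\in I_0}\theta_iS_{ij}e_i$, where $|\theta_i|=1$ and $\theta_iS_{ij}T_{ji}=\mu_{ij}$. By solidity, for every $k$,
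\[
b_k(j)\sum_{i\in I_0}\mu_{ij}=b_k(j)(Tx)_j\leq\|Tx\|_k\leq\|x\|_k\leq\|Se_j\|_k\leq b_{k+1}(j).
\]

\emph{Step 2.} Let $N(i)$ be the set of all $j\in J$ such that
\begin{equation}\label{close1}
\frac{b_k(j)}{a_k(i)}\leq2^{k+l+3}\,\frac{b_{l+1}(j)}{a_l(i)}\qquad\text{for all }k,l\leq i.
\end{equation}
We claim that $\sum_{j\in N(i)}\mu_{ij}\geq1/2$ whenever $N(i)$ is finite. Partition $J\setminus N(i)$ into sets $J_{kl}$, $k,l\leq i$, such that \eqref{close1} fails on $J_{kl}$ for the pair $(k,l)$. With $y=Te_i$, we have
\[
a_l(i)|(S(1_{J_{kl}}y))_i|\leq\|1_{J_{kl}}y\|_{l+1}\leq2^{-k-l-3}\frac{a_l(i)}{a_k(i)}\|y\|_k\leq2^{-k-l-3}a_l(i).
\]
Since $(Sy)_i=1$ and $\sum_{k,l}2^{-k-l-3}\leq1/2$, it follows that $|(S(1_{N(i)}y))_i|\geq1/2$. This proves the claim.

\emph{Step 3.} We construct an injection $i\mapsto(m(i),j(i))\in\Z_+\times J$ with $j(i)\in N(i)$ and $m(i)\leq4\rho(j(i))$. For the indices $i$ with $N(i)$ infinite, choose distinct $j(i)\in N(i)$ successively and put $m(i)=1$. If $I_0$ is a finite set of the remaining indices, Steps 1 and 2 give
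\[
|I_0|\leq2\sum_{j\in\bigcup_{i\in I_0}N(i)}\rho(j).
\]
Hence the finite sets $\{(m,j)\mid j\in N(i),\ 2\leq m\leq\lceil2\rho(j)\rceil+1\}$ satisfy Hall's condition: any $d$ of them together contain at least $d$ elements. By the marriage theorem for arbitrary families of finite sets \cite{Hall}, they have distinct representatives.

\emph{Step 4.} Write $m=m(i)$ and $j=j(i)$, and put $t_i=\max_{k\leq i}2^{-k}b_k(j)/a_k(i)$. Since $m\leq4\rho(j)$, we have $m^kb_k(j)\leq4^kb_{2k}(j)$. Together with \eqref{close1}, this gives, for $i\geq2k$,
\[
t_ia_k(i)\leq2^{k+3}m^{k+1}b_{k+1}(j),\qquad m^kb_k(j)\leq16^kt_ia_{2k}(i).
\]
For fixed $k$, the finitely many $i<2k$ only affect the constants. Thus $A\preceq B^s$.
\end{proof}

In the nuclear case the factor $s$ can be moved to the other side.

\begin{proposition}\label{prop-nuclear}
Let $A$ and $B$ be K\"othe matrices on $I$ and $J$ such that $\lambda^1(A)$ is nuclear. If $\lambda^1(A^s)\lec\lambda^1(B)$, then $A\preceq B$.
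\end{proposition}
\begin{proof}
By \eqref{GP}, we may assume that $\sum_ia_k(i)/a_{k+1}(i)\leq2^{-k-1}$ for all $k$. The numbers $\delta(i)=\sum_ka_k(i)/a_{k+1}(i)$ are positive, and their sum is at most $1$. Enumerate $I$ as $1,2,\dots$ so that $\delta$ is non-increasing. Then $i\delta(i)\leq1$, and hence
\begin{equation}\label{gap}
i\,a_k(i)\leq a_{k+1}(i)\qquad\text{for all }i,k.
\end{equation}
Let $T\colon\lambda^1(A^s)\to\lambda^1(B)$ and $S\colon\lambda^1(B)\to\lambda^1(A^s)$ be continuous with $ST=\operatorname{id}$. Choose $l(k)$ and $C_k$ such that $\|Tx\|_k\leq C_k\|x\|_{l(k)}$ and $\|Sy\|_k\leq C_k\|y\|_{l(k)}$. Put $k^*=2l(k)+1$ and $D_k=2^{k+2}C_k$. Let $N(i)$ be the set of all $j\in J$ such that
\begin{equation}\label{close2}
b_k(j)\,a_l(i)\leq D_kD_l\,a_{k^*}(i)\,b_{l^*}(j)\qquad\text{for all }k,l\in\N.
\end{equation}
We claim that $N(i)$ has at least $i$ elements.

Fix $i$. For $1\leq m\leq i$ put $u_m(j)=(Te_{(m,i)})_j$ and $u'_m(j)=(Se_j)_{(m,i)}$. Then $\sum_ju'_{m'}(j)u_m(j)=\delta_{mm'}$. By \eqref{gap}, $m^la_l(i)\leq a_{2l+1}(i)/i$ for all $l$. Therefore
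\begin{equation}\label{uu}
\sum_j|u_m(j)|b_k(j)\leq\frac{C_k}{i}a_{k^*}(i),\qquad|u'_{m'}(j)|a_l(i)\leq C_lb_{l^*}(j).
\end{equation}
Let $J_{kl}$ be the set on which \eqref{close2} fails for the pair $(k,l)$. If $j\in J_{kl}$, then $b_k(j)>0$ and $a_l(i)>0$. If $a_{k^*}(i)=0$, then $u_m$ vanishes on $J_{kl}$ by \eqref{uu}. Otherwise, for $j\in J_{kl}$,
\[
|u'_{m'}(j)|\leq C_l\frac{b_{l^*}(j)}{a_l(i)}\leq\frac{C_l\,b_k(j)}{D_kD_l\,a_{k^*}(i)}.
\]
In both cases $\sum_{j\in J_{kl}}|u'_{m'}(j)u_m(j)|\leq2^{-k-l-4}/i$. Summing over $k$ and $l$, we see that every entry of the $i\times i$ matrix
\[
\Big(\sum_{j\in N(i)}u'_{m'}(j)u_m(j)\Big)_{m',m\leq i}
\]
differs from the corresponding entry of the identity by at most $1/(4i)$. So this matrix is invertible. Its rank is at most $|N(i)|$, which proves the claim.

We can now choose distinct $\sigma(i)\in N(i)$ for $i=1,2,\dots$ in turn. Let $j=\sigma(i)$ and put
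\[
t_i=\sup_k\frac{b_k(j)}{D_ka_{k^*}(i)}\qquad(0/0=0).
\]
Applying \eqref{close2} with an $l$ such that $a_l(i)>0$, we see that $a_{k^*}(i)=0$ forces $b_k(j)=0$, and that $t_i<\infty$. Also $t_i>0$, since some $b_k(j)$ is positive. By the definition of $t_i$ and \eqref{close2},
\[
b_k(j)\leq D_kt_ia_{k^*}(i)\qquad\text{and}\qquad t_ia_k(i)\leq D_kb_{k^*}(j)
\]
for all $k$. Thus $A\preceq B$.
\end{proof}

\section{Main results}\label{sect-main}

\subsection{Existence of the representation}

\begin{proof}[Proof of Theorem \ref{thm-rep}]
(i) Take $\omega=\log^+$. Propositions \ref{prop-upper} and \ref{prop-lower} and Lemma \ref{lem-fourier} give $\D_E(M)\lec Z_n\lec\D_E(M)$ and $Z_n\cong s(E_d)$. In particular, $\D_E(M)$ is isomorphic to the range of the projection $P=TR$ on $Z_n$. Lemma \ref{lem-decomp} shows that $\D_E(M)\cong s(E_d)$.

(ii) The same three results give the two complemented embeddings. If $\omega(t)=O(t^a)$ with $a<1$, then Lemma \ref{lem-tame} allows us to apply Lemma \ref{lem-decomp} again.
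\end{proof}

\subsection{Uniqueness of the representation}

\begin{proof}[Proof of Theorem \ref{thm-qe}]
Let $(f_j)$ be a basis of $F$ and let $(e_i)$ be a basis of a complemented subspace $F_0$. The Dynin--Mityagin theorem identifies $F$ with $\lambda^1(B)$ and $F_0$ with $\lambda^1(A)$, where $b_k(j)=\|f_j\|_k$ and $a_k(i)=\|e_i\|_k$. Then
\[
\lambda^1(A^s)\cong s(F_0)\lec s(F)\cong F\cong\lambda^1(B).
\]
By Proposition \ref{prop-nuclear}, $A\preceq B$, which is (ii). If $F_0=F$, then $B\preceq A$ by symmetry, and (i) follows from Lemma \ref{lem-order}(i).

Suppose now that $F=\D_E(M)$ is a nuclear Fr\'echet space. Theorem \ref{thm-rep} and \eqref{ss} give $F\cong s(E_d)\cong s(F)$. The space $E_d\lec F$ is a nuclear Fr\'echet space too. The finite truncations of any $c\in E_d$ form a bounded, hence relatively compact, set, and they converge to $c$ coordinatewise. So they converge to $c$ in $E_d$. Thus the unit vectors form a basis of $E_d$, and $F\cong\lambda^1(A^s)$ for the corresponding matrix $A$. In particular, $F$ has a basis.
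\end{proof}

\section{Weighted spaces of smooth and ultradifferentiable functions}\label{sect-weighted}

Let $E$ be a solid invariant function space on $M$ whose topology is given by a single norm as in (S1). We call $E$ a \emph{Banach function space}. The spaces $L^p(M,\mu)$ from the introduction are examples, by Minkowski's inequality. For a weight function system $\V$ on $M$, let $E_\V$ be the Fr\'echet space of all $f$ with $fv_k\in E$ for every $k$. By \eqref{wfs}, $E_\V$ is again a solid invariant function space, and the topology of $(E_\V)_d$ is given by the norms
\begin{equation}\label{discrete}
\|c\|_k=\|(c_iv_k(x_i))_i\|_{E_d},\qquad k\in\N.
\end{equation}
Let $A_\V$ be the K\"othe matrix $(v_k(x_i))$. After rescaling the unit vectors, $(E_\V)_d$ becomes a space $\lambda^\ell(A_\V)$, with $\ell=\ell_p$ if $E=L^p(M,\mu)$. Theorem \ref{thm-rep} now yields
\begin{equation}\label{rep-Lp}
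\D_{E_\V}(M)\cong s(\lambda^\ell(A_\V)),\qquad\D_{L^p_\V}(M)\cong\lambda^p(A_\V^s).
\end{equation}
Note that $\V\lhd\V'$ means precisely that $A_\V\preceq A_{\V'}^s$.

\begin{example}
If $M$ is not compact, then $I$ is infinite, and $\D_{L^p}(M)\cong s\widehat\otimes\ell_p$ for all $p\in[1,\infty]$. This applies, for instance, to the smooth vectors in $L^p(\operatorname{SL}_d(\Z)\backslash\operatorname{SL}_d(\R))$, $d\geq2$.
\end{example}

\subsection{Isomorphic classification}
The weight function system is an invariant, regardless of the underlying Banach function space.

\begin{theorem}\label{thm-invariant}
Let $E$ and $E'$ be Banach function spaces on $M$ and $M'$. If $\D_{E_\V}(M)\lec\D_{E'_{\V'}}(M')$, then $\V\lhd\V'$.
\end{theorem}
\begin{proof}
By \eqref{rep-Lp}, $\lambda^\ell(A_\V)\lec s(\lambda^{\ell'}(A_{\V'}))$ for suitable $\ell$ and $\ell'$. The latter space equals $\lambda^{\ell''}(A^s_{\V'})$ with $\ell''=\ell_\infty(\ell')$. Proposition \ref{prop-match} and Lemma \ref{lem-order}(ii) give $A_\V\preceq(A_{\V'}^s)^s\sim A_{\V'}^s$.
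\end{proof}

To compare different exponents we need the following fact, which is probably known.

\begin{lemma}\label{lem-pq}
Let $A$ and $B$ be strictly positive K\"othe matrices and let $1\leq p<q\leq\infty$. If $\lambda^p(A)\cong\lambda^q(B)$, then these spaces are nuclear.
\end{lemma}
\begin{proof}
Suppose first that $q>2$, and let $T\colon\lambda^q(B)\to\lambda^p(A)$ be an isomorphism. Given $k$, choose $l$, $k'\geq k$, and $C$ with $\|y\|_k\leq C\|Ty\|_l\leq C^2\|y\|_{k'}$. Suppose that $b_k(j)\geq\varepsilon b_{k'}(j)$ for $N$ indices $j$, and put $y_j=e_j/b_k(j)$ for these. The space $\ell_p$ has cotype $u=\max\{p,2\}<q$. Averaging over signs, we obtain
\[
N^{1/u}\leq C\Big(\sum_j\|Ty_j\|_l^u\Big)^{1/u}\leq C'\,\mathbb E\Big\|\sum_j\pm Ty_j\Big\|_l\leq C''\varepsilon^{-1}N^{1/q}.
\]
Hence $N\leq(C''/\varepsilon)^\theta$, where $\theta=(1/u-1/q)^{-1}$, and so $b_k/b_{k'}\in\ell_{\theta+1}$. As $\theta$ does not depend on $k$, iteration and H\"older's inequality give \eqref{GP} for $B$.

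If $q\leq2$, we exchange the roles of the spaces and use that $\ell_q$ has type $q$. If $a_k(i)\geq\varepsilon a_{k'}(i)$ for $N$ indices $i$, then
\[
N^{1/p}\leq C\,\mathbb E\Big\|\sum_i\pm T^{-1}e_i/a_k(i)\Big\|_l\leq C'\varepsilon^{-1}N^{1/q}.
\]
As before, this yields \eqref{GP} for $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}]
Write $A=A_\V$ and $B=A_{\V'}$. By \eqref{rep-Lp}, the spaces in question are $\lambda^p(A^s)$ and $\lambda^q(B^s)$, with $q=p$ in (a).

(a) Necessity is contained in Theorem \ref{thm-invariant}. Conversely, $A\preceq B^s$ implies $A^s\preceq B^s$ by Lemma \ref{lem-order}(ii), and hence $\lambda^p(A^s)\lec\lambda^p(B^s)$.

(b) The summability condition in (ii) is \eqref{GP} for $A$, which is equivalent to \eqref{GP} for $A^s$. Thus necessity follows from Theorem \ref{thm-invariant} and Lemma \ref{lem-pq}. Conversely, (i) and Lemma \ref{lem-order} give $A^s\sim B^s$, while (ii) gives $\lambda^p(A^s)=\lambda^q(A^s)$. Therefore $\lambda^p(A^s)\cong\lambda^q(B^s)$.
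\end{proof}

\subsection{Quasinormability and the property $(\Omega)$}
Let $F$ be a Fr\'echet space with an increasing fundamental sequence of seminorms whose unit balls are $V_k$. Recall from \cite{MV} that $F$ is quasinormable if and only if
\[
\forall k\ \exists l\ \forall m\ \forall\varepsilon\in(0,1]\ \exists C\colon\quad V_l\subseteq\varepsilon V_k+CV_m.
\]
It has $(\Omega)$ if one can take $C=C_0\varepsilon^{-\theta}$, with $C_0,\theta>0$ independent of $\varepsilon$. Both properties pass to complemented subspaces.

The solid right-invariant $(Bf)$-spaces of \cite{DHV} are Banach function spaces in our sense, since (S2) follows from the conditions (A.4) and (A.6) imposed there. Necessity in the next theorem was proved in \cite{DHV} when the left translations are uniformly bounded on $E$. For $L^p(G)$ with $p<\infty$, that hypothesis excludes all non-unimodular groups.

\begin{theorem}\label{thm-omega}
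Let $E$ be a solid right-invariant $(Bf)$-space on $G$, let $\V$ be a weight function system on $G$, and let $F$ be $\D_{E_\V}(G)$ or $\D^{(\omega)}_{E_\V}(G)$ for a weight function $\omega$. Then $F$ is quasinormable if and only if
\begin{equation}\label{Q}
\forall k\ \exists l\ \forall m\ \forall\varepsilon\in(0,1]\ \exists C\ \forall x\in G\colon\quad\frac1{v_l(x)}\leq\frac{\varepsilon}{v_k(x)}+\frac C{v_m(x)}.
\end{equation}
It has $(\Omega)$ if and only if \eqref{Q} holds with $C=C_0\varepsilon^{-\theta}$, where $C_0,\theta>0$ are independent of $\varepsilon$.
\end{theorem}
\begin{proof}
Sufficiency is \cite[Theorems 8.3 and 8.4]{DHV}. Conversely, $(E_\V)_d\lec F$ by Theorem \ref{thm-rep}, so $(E_\V)_d$ inherits either property from $F$. Let $V_k$ be the unit balls of the norms \eqref{discrete}, and suppose that $V_l\subseteq\varepsilon V_k+CV_m$. Apply this inclusion to $e_i/(v_l(x_i)\|e_i\|_{E_d})$ and take the $i$-th coordinate. By solidity, we obtain the inequality in \eqref{Q} at $x=x_i$, with the same $\varepsilon$ and $C$.

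The sets $x_iU^2$ cover $G$. By \eqref{wfs}, each $v_k(x)$ with $x\in x_iU^2$ is at most a constant times some $v_{k'}(x_i)$, and conversely, uniformly in $i$ and $x$. So the inequality extends to all of $G$ after enlarging the indices and multiplying $\varepsilon$ and $C$ by constants. This preserves the required dependence of $C$ on $\varepsilon$.
\end{proof}

\begin{remark}
Our results in the ultradifferentiable case are less complete than in the smooth case. We do not know whether the restriction $\omega(t)=O(t^a)$ can be dropped from the isomorphism in Theorem \ref{thm-rep}(ii), and we have proved that part only for $M=G$. Theorems \ref{thm-qe} and \ref{thm-class} depend on the absorption of a factor $s$, and we claim no analogue of them for spaces of Gevrey vectors.
\end{remark}

\end{document}
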